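# Bursts and Strength in the Fiber Bundle Model as obtained via Nucleation Barriers: Two Upper Critical Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Chakrabarti conjectured that the equal load sharing (ELS) limit of the Fiber Bundle Model (FBM) has correlation length exponent $\nu=1/4$ and upper critical dimension six. We decide both statements for a $d$-dimensional lattice of elastically coupled bundles, each with $M$ brittle fibers, in the limit of large $M$. The exponent is indeed $1/4$, but there are two upper critical dimensions. In a typical state at a distance $\epsilon$ below the ELS strength, one broken fiber destroys the system with probability $e^{-MI_b}$. We prove that $I_b$ vanishes as $\epsilon^{(6-d)/4}$ for $d<6$, obtain its exact amplitude, and show that it stays positive for $d\ge6$. The probability that the system fails before reaching this load is $e^{-MI_s}$, where $I_s$ is of order $\epsilon^{(8-d)/4}$ for $d<8$ and stays positive for $d\ge8$. The conjectured dimension is therefore correct for bursts and incorrect for the strength.

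## I. Introduction

A disordered solid under increasing load breaks in bursts, whose mean size grows as failure approaches. This has led to a description of fracture as a critical phenomenon, with the FBM as its simplest example [1,2]. Parallel Hookean fibers with random breaking thresholds hold a loaded platform. A rigid platform gives the ELS scheme, in which the order parameter and susceptibility exponents are $\beta=\gamma=1/2$. The ELS scheme has no geometry, however, and so by itself defines neither a correlation length nor a critical dimension.

Biswas and Chakrabarti [3] proposed $\nu=1/4$ and $d_c=6$. They used an analogy with turbulence and linear polymers, and identified Smith's exponent $2/3$ for the finite size shift of the strength [4] with $1/\nu d_c$. A recent survey still presents $d_c=6$ as an estimate from that analogy [5]. Simulations with local load sharing show a gradual approach to ELS behavior as the dimension grows [6,7].

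Another line of work compares fracture with a spinodal [8,9], and it suggests conflicting answers. For thermal nucleation near a spinodal, Unger and Klein [10] found a length exponent $1/4$ and a barrier exponent $(6-d)/4$. A related nucleation theory exists for populations with demographic noise [11]. For spinodals with quenched disorder, field theory gives the dimension eight [12,13], and rare droplets are argued to remove the mean field singularity in any infinite system [14]. Optimal fluctuations have also been studied for hysteresis in random magnets [15] and for threshold cascades without geometry [16]. The FBM has no thermal noise, and the same frozen thresholds produce both its damage and its bursts. It is thus not evident which answer applies.

Here we show that both apply, to different quantities. We work directly with discrete brittle fibers and a general class of smooth threshold distributions. Our main result is the exact asymptotic barrier against a catastrophic burst, which vanishes at the ELS strength precisely when $d<6$. We also derive $\nu=1/4$, and show that the barrier protecting the strength vanishes precisely when $d<8$. The proofs are given in the Appendices.

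## II. Length scale divergence in FBM with an elastic platform

Consider a periodic $d$-dimensional lattice of side $L$, with $N=L^d$ sites. Each site carries a load $\sigma$ and $M$ fibers of stiffness $1/M$. The thresholds are independent, with distribution function $F$. A fiber at $x$ is overloaded when the displacement $u_x$ reaches its threshold. The platform is a membrane of fixed rigidity $\kappa>0$, as in Ref. [17], where $M=1$. If $k_x$ is the intact fraction at $x$, force balance reads

$$
(Au)_x+k_xu_x=\sigma,\qquad (Au)_x=\kappa\sum_{y\sim x}(u_x-u_y). \tag{1}
$$

Overloaded fibers are removed and Eq. (1) is solved again. This continues until no fiber is overloaded (a stable state) or none is left (failure). Unless $k\equiv0$, the matrix $(A+k)^{-1}$ has positive entries, which grow as $k$ decreases. Hence displacements only increase, and the order of removal is irrelevant.

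We assume that $F$ has a positive, continuously differentiable density $p$ on $[0,1]$. The ELS load curve

$$f(u)=u[1-F(u)]$$

is assumed to have $f'>0$ below a point $u_c$, $f'<0$ between $u_c$ and 1, and $f''(u_c)=-2b<0$. The ELS strength is $\sigma_c=f(u_c)=u_c^2p(u_c)$. Uniform thresholds have $b=1$ and $\sigma_c=1/4$.

For $\sigma=\sigma_c-\epsilon$, let $\bar u<u_c$ solve $f(\bar u)=\sigma$. Put $\bar k=1-F(\bar u)$, $\bar p=p(\bar u)$ and

$$
\mu=f'(\bar u)=\bar k-\bar u\bar p\sim2\sqrt{b\epsilon}. \tag{2}
$$

Throughout, we first take

$$
M\to\infty,\qquad L\to\infty,\qquad M^{-1}\ln L\to0 \tag{3}
$$

at fixed small $\epsilon$, and then let $\epsilon\to0$. As $\epsilon\to0$, the sign $\sim$ means that a ratio tends to one, and $\asymp$ means that it stays between positive constants.

Let $(u^0,k)$ be the stable state at load $\sigma$. We call a sequence of such states *typical* if

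$$\eta=\max_x\left(|u^0_x-\bar u|+|k_x-\bar k|\right)\to0 .$$

With probability tending to one, the system survives and its state is typical (Appendix A). Thus (3) is an ELS limit that retains a geometry.

To start a burst, we cut the intact fiber of lowest label at the origin $o$ and let the system relax at fixed load. Let $B_x$ be the number of fibers lost at $x$, including the cut one. Probabilities concerning bursts are conditional on which fibers were broken before the cut.

**Theorem 1.** *In every dimension, for typical states and uniformly in the lattice wave vector $q$,*

$$
\sum_xe^{iq\cdot x}\,\mathbb E B_x=1+\frac{\bar k-\mu}{\mu+\kappa\hat q^2}+o(1),\qquad \hat q^2=2\sum_{j=1}^d(1-\cos q_j). \tag{4}
$$

This is the spatial form of the familiar description of ELS bursts by a random walk [18]. The mean burst size is $\bar k/\mu\asymp\epsilon^{-1/2}$. The profile has the Ornstein–Zernike form, with correlation length

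$$
\xi=\sqrt{\kappa/\mu}\sim\left(\frac{\kappa^2}{4b\epsilon}\right)^{1/4}. \tag{5}
$$

Hence $\nu=1/4$.

## III. Failure barriers and upper critical dimensions

Equation (4) describes bursts that die out. We now ask how well this behavior is protected as $\epsilon\to0$. Let $P_b$ be the probability that the burst started in a typical state destroys the whole system. Let $P_s$ be the unconditional probability that the system fails under the load $\sigma$. We define the barriers

$$
I_b=-\lim M^{-1}\ln P_b,\qquad I_s=-\lim M^{-1}\ln P_s . \tag{6}
$$

Here $\lim$ denotes any limit point along (3), and the results hold for all of them.

By the upper critical dimension of a barrier we mean the smallest $d$ for which it stays bounded away from zero as $\epsilon\to0$. This is a Ginzburg criterion for rare events: from that dimension on, deviations of the given kind remain exponentially costly all the way to $\sigma_c$.

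We need one standard fact [19]. For $d\le5$, the quotient $\int(|\nabla\phi|^2+\phi^2)/\|\phi\|_3^2$ on $\mathbb R^d$ has a smooth, positive, radially decreasing minimizer $\Phi$. It can be normalized so that

$$
-\Delta\Phi+\Phi=\Phi^2 .
$$

The minimum is then $J_d^{1/3}$, where $J_d=\int\Phi^3$.

**Theorem 2.** *For $d\le5$,*

$$
I_b\sim\frac{J_d\,\kappa^{d/2}}{12\,b\,\sigma_c}\,(4b\epsilon)^{(6-d)/4}. \tag{7}
$$

*For $d\ge6$, $I_b\asymp1$.*

For example, in one dimension $\Phi(x)=\frac32\,\mathrm{sech}^2(x/2)$ and $J_1=36/5$. Uniform thresholds then give $I_b\sim\frac{12}{5}\sqrt\kappa\,(4\epsilon)^{5/4}$.

**Theorem 3.** *For $d\le7$, $I_s\asymp\epsilon^{(8-d)/4}$. For $d\ge8$, $I_s\asymp1$.*

The two exponents have a simple origin, summarized in Table I. In a typical state the existing damage is fixed. A catastrophic burst must therefore be fed by an excess of thresholds just above the present displacement. A relative excess $\sqrt\epsilon$ in a window of width $\sqrt\epsilon$ costs $M\epsilon^{3/2}$ per site. Without the conditioning, it is cheaper to raise the existing damage by an amount $\epsilon$, at a cost $M\epsilon^2$ per site. Either fluctuation must cover $\xi^d$ sites.

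| | Catastrophic burst | Loss of strength |
|---|---|---|
| Damage at load $\sigma$ | fixed and typical | free to fluctuate |
| Cost per site | $M\epsilon^{3/2}$ | $M\epsilon^2$ |
| Barrier below $d_c$ | $\epsilon^{3/2}\xi^d$ | $\epsilon^2\xi^d$ |
| Controlling embedding | $H^1\subset L^3$ | $H^1\subset L^{8/3}$ |
| $d_c$ | 6 | 8 |

*Table I. The two failure barriers of the FBM.*

Such counting does not exclude cheaper routes to failure. For bursts we exclude them with an energy balance of Griffith's type [20], which also gives the sharp constant (Appendix C). We then construct a fluctuation that attains this cost, and prove that the resulting burst is never arrested (Appendix D).

## IV. Summary and Discussions

We have shown that, in the ELS limit (3), the FBM has $\nu=1/4$, and that its upper critical dimension is six for bursts and eight for the strength. This proves the conjecture of Ref. [3] for bursts, without the turbulence or polymer analogy. It also shows that the conjecture does not extend to the strength. In six and seven dimensions a typical state keeps a finite barrier against runaway, while the barrier against an initially weak region vanishes.

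The results explain why the finite size argument of Ref. [3] gave six. Setting $d=0$ formally, the condition $MI_b\approx1$ gives $\epsilon\approx M^{-2/3}$, which is Smith's shift [4]. The condition $MI_s\approx1$ gives $\epsilon\approx M^{-1/2}$, which is Daniels' sample to sample fluctuation [21]. Correspondingly, $I_b$ is marginal when $d\nu=2\beta+\gamma$, the relation noted in Ref. [3], whereas $I_s$ is marginal at the Harris value $d\nu=2$ [22].

The order of limits matters. We make no claim of a sharp transition at fixed $M$ and infinite $L$, where rare regions should dominate [14]. We have not determined the amplitude of $I_s$. The avalanche exponents proposed in Ref. [3] for locally loaded bundles concern a different loading protocol and are not addressed here.

## Appendix A: Typical states and the profile of a burst

Constants $c,C,r_0$ may depend on $d,\kappa,F$. Dependence on $\epsilon$ is shown by a subscript. Unless stated otherwise, $o(1)$ refers to (3). Norms are unnormalized sums over sites.

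**Typical states.** Let $F_x$ be the empirical distribution of the thresholds at $x$, and put $f_x(u)=u[1-F_x(u)]$. We use the following comparison:

$$
U\ge0,\quad (AU)_x+f_x(U_x)\ge\sigma\ \ \forall x\quad\Longrightarrow\quad\text{survival, with }u^0\le U. \tag{A1}
$$

Indeed, suppose all fibers broken so far have thresholds at most $U_x$. Then $(A+k)U\ge\sigma$, so $k\not\equiv0$ and $u\le U$. The next fiber to break therefore has the same property.

The Dvoretzky–Kiefer–Wolfowitz inequality [23] states that

$$
\mathbb P\big(\sup|F_x-F|>t\big)\le2e^{-2Mt^2}. \tag{A2}
$$

Since $\ln N=o(M)$, we have $\max_x\sup|F_x-F|=o(1)$ with probability tending to one. Then (A1) applies to a constant $U=\bar u+o(1)$. At a minimum of $u^0$ we have $Au^0\le0$, so $f_x(u^0_x)\ge\sigma$. This gives $u^0\ge\bar u-o(1)$, using only $F_x\ge F-o(1)$. As $k_x=1-F_x(u_x^0)$, the state is typical.

The event that a given set of fibers is the broken set constrains the other thresholds only through $t>u^0_x$. Given the state, the intact thresholds are therefore independent, with law $F$ conditioned on $t>u_x^0$.

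**The burst.** From now on $k$ denotes the stiffness before the cut, and $w=u-u^0\ge0$. At each stage of the burst, Eq. (1) gives

$$
(A+k)w=(u^0+w)B/M . \tag{A3}
$$

Since $(Aw)_x\le2d\kappa w_x$, it follows that

$$
B_x\le CMw_x. \tag{A4}
$$

We may thus fix a small $r_0$ such that every site keeps a stiffness of at least $\bar k/2$ while $\|w\|_3\le2r_0$.

Remove overloaded fibers one at a time, always choosing the lowest label. Let $w^{(n)}$ be the displacement after $n$ removals, and $T$ the total number of removals. A removal at $x$ raises $w$ by $(A+k')^{-1}\mathbf 1_xu_x/M$, where $k'$ is the new stiffness. In the above range this increment has $\ell^1$ norm at most $C/M$. Hence

$$
\|w^{(n)}\|_1\le Cn/M . \tag{A5}
$$

**Lemma 1.** *There are $c_\epsilon,\alpha_\epsilon,K_\epsilon>0$ such that, for large $M$,*

$$\mathbb P\big(T>n,\ \|w^{(n)}\|_3\le r_0\big)\le e^{-c_\epsilon n}$$

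*whenever $n\le\alpha_\epsilon M$ or $n\ge K_\epsilon M$. In the first range the condition on $w$ can be dropped.*

*Proof.* Let $Z_{n,x}$ count the fibers at $x$, other than the cut one, that have become overloaded after $n$ removals. Given the past, the increments are independent binomial variables. When $u_x$ rises from $u$ to $u'$, each fiber not yet overloaded becomes so with probability $[F(u')-F(u)]/[1-F(u)]$.

Let $\Lambda_{n,x}$ be the sum of the conditional means. Writing $w=w^{(n)}$, we obtain

$$
1-C\Big(\eta+w_x+\frac{Z_{n,x}+1}{M}\Big)\le\frac{\Lambda_{n,x}}{M\bar p\,w_x}\le1+C(\eta+w_x). \tag{A6}
$$

Summing (A3) over sites and using (A4) and (A5) gives

$$\bar k\|w\|_1\le(\bar u+C\eta)\,n/M+C\|w\|_2^2 .$$

Let $Z_n,\Lambda_n$ be the sums over sites, and put $m=\bar u\bar p/\bar k=1-\mu/\bar k<1$. Then

$$\Lambda_n\le(m+C\eta)n+CM\|w\|_2^2 .$$

For small $n/M$ we use $\|w\|_2^2\le C(n/M)^2$. For large $n/M$ we use

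$$\|w\|_2^2\le\|w\|_1^{1/2}\|w\|_3^{3/2}\le C(n/M)^{1/2}.$$

In both ranges, $\Lambda_n\le m'n$ with $m'=(1+m)/2<1$.

On the other hand, $T>n$ requires $Z_n\ge n$. The process $\exp[\theta Z_n-(e^\theta-1)\Lambda_n]$ is a supermartingale. Taking $e^\theta=1/m'$ proves the bound, with $c_\epsilon=-\ln m'-(1-m')>0$. The last assertion follows from (A5). ∎

*Proof of Theorem 1.* Put $n_0=\lfloor\alpha_\epsilon M\rfloor$, and stop the burst after $\min(T,n_0)$ removals. The event $T>n_0$ contributes at most $CMNe^{-c_\epsilon n_0}=o(1)$ to the expected sums of $B_x$, $Z_x$ and $\Lambda_x$. Lemma 1 also gives

$$\mathbb E[(\eta+T/M)T;\ T\le n_0]=o(1).$$

Define $W_x=\mathbb E[Mw_x;\ T\le n_0]$. Optional stopping gives $\mathbb EZ_x=\mathbb E\Lambda_x$. Therefore (A6) and (A3) yield, with errors $o(1)$ in $\ell^1$,

$$\mathbb EB=\mathbf 1_o+\bar pW,\qquad (A+\bar k)W=\bar u\,\mathbb EB .$$

Hence $(A+\mu)W=\bar u\mathbf 1_o+o(1)$. The inverse of $A+\mu$ has norm $1/\mu$ on $\ell^1$, and a Fourier transform gives Eq. (4). ∎

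## Appendix B: Sobolev inequalities on the lattice

Let $Q(\phi)=\langle\phi,(A+\mu)\phi\rangle$. For $\rho\in\{3,8/3\}$, define

$$S_\rho(\mu)=\liminf_{L\to\infty}\ \inf_{\phi\ne0}\frac{Q(\phi)}{\|\phi\|_\rho^2},\qquad d_\rho=\frac{2\rho}{\rho-2}.$$

Thus $d_3=6$ and $d_{8/3}=8$. For $d<d_\rho$, let $s_\rho>0$ be the infimum of $\int(|\nabla\phi|^2+\phi^2)/\|\phi\|_\rho^2$ on $\mathbb R^d$. In particular $s_3=J_d^{1/3}$.

**Lemma 2.** *If $d\ge d_\rho$, then $S_\rho(\mu)\ge c$ for all $\mu>0$. If $d<d_\rho$, then as $\mu\to0$,*

$$S_\rho(\mu)\ge(1-o(1))\,s_\rho\,\kappa^{d/d_\rho}\mu^{1-d/d_\rho}.$$

*Proof.* In each direction choose a lattice hyperplane carrying at most a fraction $1/L$ of $\|\phi\|_2^2$. Let $\phi'$ be the restriction of $\phi$ to their union. Both $Q(\phi')$ and $\|\phi'\|_\rho^2$ are at most $C_\mu Q(\phi)/L$. The remainder $\phi-\phi'$ can be regarded as a finitely supported function on $\mathbb Z^d$. By the triangle inequality, it suffices to treat such functions.

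Let $\tilde\phi$ be the multilinear interpolation of $\phi$. Jensen's inequality gives

$$\int\tilde\phi^2\le\|\phi\|_2^2,\qquad \int|\nabla\tilde\phi|^2\le\|\nabla\phi\|_2^2 .$$

Comparison with the piecewise constant extension gives, for every exponent $\rho'\ge2$,

$$
\|\phi\|_{\rho'}\le\|\tilde\phi\|_{\rho'}+C\|\nabla\phi\|_{\rho'}\le\|\tilde\phi\|_{\rho'}+C\|\nabla\phi\|_2 . \tag{B1}
$$

If $d\ge d_\rho$, take $\rho'=2d/(d-2)\le\rho$. The Sobolev inequality on $\mathbb R^d$ then gives $\|\phi\|_\rho\le\|\phi\|_{\rho'}\le C\|\nabla\phi\|_2$.

If $d<d_\rho$, rescaling gives $Q(\phi)\ge\Sigma\|\tilde\phi\|_\rho^2$, with $\Sigma=s_\rho\kappa^{d/d_\rho}\mu^{1-d/d_\rho}$. By (B1), $\|\phi\|_\rho\le(\Sigma^{-1/2}+C)Q(\phi)^{1/2}$. Since $\Sigma\to0$, the claim follows. ∎

## Appendix C: Lower bound on the burst barrier from energy balance

Assign the cut fiber the threshold $u_o^0$. Consider the energy, of the kind used in Ref. [9],

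$$
\mathcal E=\tfrac12\langle u,Au\rangle+\frac1{2M}\sum_{\rm intact}u_x^2+\frac1{2M}\sum_{\rm broken}t^2-\sigma\sum_xu_x .
$$

Removing an overloaded fiber cannot raise $\mathcal E$. Neither can solving Eq. (1), which minimizes $\mathcal E$ over $u$. Expanding about $u^0$, we find at every step

$$
\tfrac12\langle w,(A+k)w\rangle\le\frac1{2M}\sum_{\text{lost in the burst}}(u_x^2-t^2). \tag{C1}
$$

Fix $r\le r_0$, $K\ge K_\epsilon$ and a small $h>0$. By (A4), a catastrophic burst has a first step at which $\|w\|_3\ge r$. At that step $\|w\|_3=r+o(1)$. By Lemma 1, except with probability $e^{-c_\epsilon KM}$, at most $KM+1$ fibers have been removed by then. We work at this step.

**Reduction to finitely many sites.** Let $H=\{x:w_x>h\}$, so that $|H|\le(2r/h)^3$. Each lost fiber outside $H$ has $u_x^2-t^2\le Ch$. Together these fibers contribute at most $CKh$ to (C1). The cut fiber contributes $o(1)$.

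On $H$, round $w_x$ up to a multiple $v_x$ of $1/M$. The number of possible pairs $(H,v)$ is at most $(CMN)^{(2r/h)^3}=e^{o(M)}$.

Let $Mn_x(s)$ count the fibers at $x$ that are intact just after the cut and have thresholds at most $u_x^0+s$. Summing over the fibers intact just after the cut, define

$$
Y_x(v)=\frac1{2M}\sum_i\big[(u_x^0+v)^2-t_i^2\big]_+=\int_0^v(u_x^0+s)\,n_x(s)\,ds .
$$

Then (C1) implies

$$
\sum_{x\in H}Y_x(v_x)\ge\tfrac12\langle w,(A+k)w\rangle-CKh-o(1). \tag{C2}
$$

**Mean and fluctuations.** Below, $\delta$ denotes a bound that tends to zero with $r$ and $\epsilon$. We have $\mathbb En_x(s)=F(\bar u+s)-F(\bar u)+o(1)$, and

$$
(\bar u+s)[F(\bar u+s)-F(\bar u)]=\bar ks-[f(\bar u+s)-\sigma]. \tag{C3}
$$

For fixed $v\le2r$, Taylor's theorem therefore gives

$$\mathbb EY_x(v)\le\tfrac12(\bar k-\mu)v^2+\tfrac13b(1+\delta)v^3+o(1).$$

Let $0<S\le S_3(\mu)$. Subtract these means from (C2), using $\bar k-\mu\ge0$ and $\|w\|_2\le CK$. The result is

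$$
\sum_{x\in H}\big[Y_x-\mathbb EY_x\big](v_x)\ge\tfrac12Sr^2-\tfrac13b(1+\delta)r^3-CKh-o(1). \tag{C4}
$$

Also $\sum_Hv_x^3\le r^3+o(1)$.

For fixed $v$, the quantity $MY_x(v)$ is a sum of independent variables $y_i\in[0,Cv]$, with

$$
\sum_i\mathbb Ey_i^2\le M\Big[(1+\delta)\,u_c^2p(u_c)\int_0^v(v-s)^2ds+o(1)\Big].
$$

Recall that $u_c^2p(u_c)=\sigma_c$, and take $\theta=2b/\sigma_c$. Since $\ln\mathbb Ee^{\theta(y-\mathbb Ey)}\le\mathbb E(e^{\theta y}-1-\theta y)$, we obtain

$$
M^{-1}\ln\mathbb E\,e^{\theta M[Y_x-\mathbb EY_x](v)}\le\tfrac16(1+\delta)\theta^2\sigma_cv^3+o(1).
$$

Apply the exponential Markov inequality to (C4) for each fixed $(H,v)$, and sum over the $e^{o(M)}$ choices. Taking the limit (3), then $h\to0$, and then $K\to\infty$, gives

$$
I_b\ge\frac b{\sigma_c}\Big[Sr^2-\frac43b(1+\delta)r^3\Big]. \tag{C5}
$$

For $d\ge6$, Lemma 2 allows $S=c$. A small fixed $r$ then gives a positive bound independent of $\epsilon$.

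For $d\le5$, Lemma 2 allows $S\sim J_d^{1/3}\kappa^{d/6}\mu^{1-d/6}$. Choose $r=S/2b$, which tends to zero. Then

$$I_b\ge(1-2\delta)\frac{S^3}{12b\sigma_c}.$$

By Eq. (2), this is the lower bound in Eq. (7). ∎

## Appendix D: Upper bound on the burst barrier from an unstable droplet

**The droplet.** We use a smooth, radially decreasing function $\Psi$ on $\mathbb R^d$ whose positivity set is a ball. For some $\omega>0$, it is to satisfy

$$
-\Delta\Psi+\Psi\le\Psi^2-\omega\quad\text{on that ball}. \tag{D1}
$$

We need two examples.

(i) For $d\le5$, let $\Psi_0=\Phi-\vartheta$ with $0<\vartheta\le1/4$. Using $2\Psi_0\le8\Psi_0^2+1/8$,

$$-\Delta\Psi_0+\Psi_0=\Psi_0^2+\vartheta(2\Psi_0+\vartheta-1)\le(1+8\vartheta)\Psi_0^2-\vartheta/2 .$$

Thus $\Psi=(1+8\vartheta)\Psi_0$ satisfies (D1), and $\int\Psi_+^3\to J_d$ as $\vartheta\to0$.

(ii) For any $d$, let $\Psi_0=e^{-|x|^2}-\vartheta$ with $\vartheta=e^{-d}/2$. Then

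$$-\Delta\Psi_0+\Psi_0=(2d+1-4|x|^2)e^{-|x|^2}-\vartheta .$$

The first term is negative for $|x|^2\ge d$, while $\Psi_0\ge\vartheta$ for $|x|^2\le d$. Thus $\Psi=(2d+1)\vartheta^{-2}\Psi_0$ satisfies (D1).

Fix $\Psi$, take a small $\lambda\ge\mu$, and put $\ell=\sqrt{\kappa/\lambda}$. For a center $y$ on the continuous torus, define

$$V^y_x=\frac\lambda b\,\Psi_+\Big(\frac{x-y}\ell\Big),\qquad V=V^o .$$

At a site with $V^y_x>0$, replacing $\Psi_+$ by $\Psi$ can only raise $(AV^y)_x$. Moreover, as $\lambda\to0$, we have $f(\bar u+s)-\sigma\le\lambda s-(b-o(1))s^2$ for $0\le s\le\max V$. Taylor's theorem and (D1) therefore give, for small $\lambda$, all $a\in[0,1]$, and all sites with $V_x^y>0$,

$$
a(AV^y)_x+f(\bar u+aV^y_x)-\sigma\le b\,a(1-a)(V^y_x)^2-a\omega', \tag{D2}
$$

where $\omega'=\omega\lambda^2/2b$.

**Lemma 3.** *Let $0\le a_0\le1$ and $0<\tau<\omega'$. Let the functions $\zeta_x\ge0$ satisfy*

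$$\zeta_x(aV_x)>b\,a(1-a)V_x^2-a\omega'+\tau$$

*whenever $V_x>0$ and $a_0\le a\le1$. Then no strictly positive $w$ with $w\ge a_0V$ and $\min w\le1$ can satisfy*

$$
(Aw)_x+f(\bar u+w_x)-\sigma\ge\zeta_x(w_x)-\tau \tag{D3}
$$

*at every site with $w_x\le1$.*

*Proof.* We use the sliding method [24]. Suppose such a $w$ exists, and let $a\le1$ be maximal with $aV\le w$. If $a<1$, equality holds at some site $x$ with $V_x>0$. There $(Aw)_x\le a(AV)_x$, so (D2) contradicts (D3). Hence $V\le w$.

The same argument with $a=1$ and $\zeta_x\ge0$ shows that $V^y\le w$ implies $V^y<w$ at every site. The set of centers $y$ with $V^y\le w$ is thus nonempty, closed and open. It is the whole torus, and so $\min w\ge V_o$.

Since $(AV)_o\ge0$, (D2) gives $f(\bar u+V_o)\le\sigma-\omega'$. This forces $\bar u+V_o>u_c$, and hence $f(\bar u+\min w)\le\sigma-\omega'$. But $Aw\le0$ at a minimum of $w$, which contradicts (D3). ∎

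We now construct two events that together force a catastrophic burst.

**Feeding the droplet.** At each site with $V_x>0$, modify the conditional density of $s=t-u_x^0$. Add $b(V_x-2s)/(\bar u\bar k)$ on $[0,V_x/2]$, and remove the same mass proportionally from $s>V_x$. Call the resulting product law $\tilde{\mathbb P}$.

Define $\zeta_x(s)=b\int_0^s(V_x-2s')_+ds'$ for $s\le V_x$, and $\zeta_x(s)=0$ otherwise. Then $\zeta_x(aV_x)\ge ba(1-a)V_x^2$. By (A2), for a suitable $o(1)$, the event

$$
G_1:\quad n_x(s)\ge F(\bar u+s)-F(\bar u)+\zeta_x(s)/\bar u-o(1)\quad\text{for all }x\text{ and }s\ge0
$$

has $\tilde{\mathbb P}(G_1)\to1$.

Expand the relative entropy $D(\tilde{\mathbb P}\|\mathbb P)$ to second order. The contribution of site $x$, divided by $M$, tends to

$$
\frac{b^2}{2\bar u^2\bar p}\int_0^{V_x/2}(V_x-2s)^2ds+O(V_x^4)=\frac{b^2V_x^3}{12\bar u^2\bar p}+O(V_x^4).
$$

The general inequality

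$$
\ln\mathbb P(G)\ge-\frac{D(\tilde{\mathbb P}\|\mathbb P)+\ln2}{\tilde{\mathbb P}(G)} \tag{D4}
$$

and a Riemann sum now give

$$
\limsup\big[-M^{-1}\ln\mathbb P(G_1)\big]\le(1+\delta_\lambda)\frac{\kappa^{d/2}\lambda^{3-d/2}}{12b\sigma_c}\int\Psi_+^3, \tag{D5}
$$

where $\delta_\lambda\to0$ as $\lambda\to0$.

**Starting the burst.** By (A4), the loss of $j$ fibers at $o$ gives $w_o\ge cj/M$. Fix a small $\alpha>0$. Let $G_2$ be the event that, for every $j\le\alpha M$, the $j$th smallest threshold remaining at $o$ after the cut is at most $u_o^0+cj/M$.

This occurs if each of the first $\lfloor\alpha M\rfloor$ intervals of length $c/M$ above $u_o^0$ contains exactly one threshold. The multinomial formula gives $\mathbb P(G_2)\ge e^{-C\alpha M}$.

On $G_2$, by induction, at least $\alpha M$ fibers are lost at $o$. If the burst stops, (A3) gives $w\ge c\alpha(A+1)^{-1}\mathbf 1_o$. Thus $w\ge a_0V$ for some $a_0\in(0,1]$ independent of $M$ and $L$.

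**Conclusion.** Suppose $G_1$ and $G_2$ occur and the burst stops. Then $w>0$, $\min w\le1$, and $B_x\ge Mn_x(w_x)$. Equations (A3) and (C3) give (D3), with $\tau=a_0\omega'/2$, for large $M$. This contradicts Lemma 3, so the burst is catastrophic.

Both events are preserved when thresholds are lowered. Harris's inequality for decreasing events of independent variables [25] gives $P_b\ge\mathbb P(G_1)\mathbb P(G_2)$. Letting $\alpha\to0$, we see that the right side of (D5) bounds $I_b$.

For $d\le5$, use example (i) with $\lambda=\mu$. Letting $\epsilon\to0$ and then $\vartheta\to0$ gives the upper bound in Eq. (7). For $d\ge6$, use example (ii) with a small fixed $\lambda$, which gives $I_b\le C$. This completes the proof of Theorem 2. ∎

## Appendix E: The barrier for the strength

**Lower bound.** Put $g_x=(\sup|F_x-F|-\epsilon/2)_+$. By (A2),

$$\mathbb P(g_x>t)\le2e^{-M\epsilon^2/2}e^{-2Mt^2},\qquad \mathbb Ee^{Mg_x^2}\le1+2e^{-M\epsilon^2/2}.$$

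Independence and $\ln N=o(M)$ then imply

$$
\mathbb P(\|g\|_2>R)\le(1+o(1))e^{-MR^2}. \tag{E1}
$$

Let $u'$ and $\mu'$ be the values of $\bar u$ and $\mu$ at the load $\sigma+\epsilon/2$, so that $\mu'\asymp\sqrt\epsilon$. For $z\ge0$, let $w=(A+\mu')^{-1}z\ge0$. For nonnegative numbers $s,t$, the Cauchy–Schwarz inequality gives

$$(s^2-t^2)(s-t)\ge\tfrac89(s^{3/2}-t^{3/2})^2.$$

Consequently,

$$
\|w\|_4^2\|z\|_2\ge\langle w^2,(A+\mu')w\rangle\ge\tfrac89\langle w^{3/2},(A+\mu')w^{3/2}\rangle .
$$

Since $\|w^{3/2}\|_{8/3}^2=\|w\|_4^3$, Lemma 2 gives $\|w\|_4\le\Gamma\|z\|_2$ for large $L$. Here $\Gamma=C(\mu')^{-(8-d)/8}$ for $d\le7$, and $\Gamma=C$ for $d\ge8$.

Let $b'=\frac12\max_{[0,1]}|f''|$, and enlarge $C$ so that $1/(2b'\Gamma)\le1-u_c$. Suppose $\|g\|_2\le1/(4b'\Gamma^2)$. The map

$$w\mapsto(A+\mu')^{-1}(b'w^2+g)$$

then preserves the compact convex set $\{w\ge0:\|w\|_4\le1/(2b'\Gamma)\}$, and so has a fixed point. For $U=u'+w\le1$,

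$$
(AU)_x+f_x(U_x)\ge(Aw)_x+\Big(\sigma+\frac\epsilon2+\mu'w_x-b'w_x^2\Big)-g_x-\frac\epsilon2=\sigma .
$$

By (A1) the system survives. Equation (E1) therefore gives $I_s\ge c\Gamma^{-4}$, which is the lower bound in Theorem 3.

**Upper bound.** Use the droplet $V$ of example (ii). At each of the $O(\ell^d)$ sites with $V_x>0$, transfer a probability $C_1\lambda^2$ proportionally from thresholds above $(1+u_c)/2$ to thresholds below $u_c/2$. The total relative entropy is $O(M\lambda^4\ell^d)$.

By (A2) and (D4), the following event has probability at least $\exp(-CM\lambda^4\ell^d)$:

- At every site, $F_x\ge F-o(1)$.
- At sites with $V_x>0$, $F_x\ge F+C_1\lambda^2-o(1)$ on $[u_c/2,(1+u_c)/2]$.

Suppose the system survives on this event. As in Appendix A, $u^0\ge\bar u-o(1)$. We can therefore add a constant $o(1)$ to $u^0-\bar u$ to obtain a strictly positive $w$ with $\min w\le1$.

Since $Au^0+f_x(u^0_x)=\sigma$, this $w$ satisfies (D3) with $\tau=\omega'/2$. Here $\zeta_x(s)=u_cC_1\lambda^2/2$ if $V_x>0$ and $s\le V_o$, and $\zeta_x(s)=0$ otherwise. For a sufficiently large constant $C_1$, Lemma 3 applies with $a_0=0$ and gives a contradiction. Hence

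$$I_s\le C\lambda^4\ell^d\le C\lambda^{4-d/2}.$$

Taking $\lambda=\mu$ for $d\le7$, and a small fixed $\lambda$ for $d\ge8$, completes the proof of Theorem 3. ∎
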